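\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{bm,amssymb,amsmath}

\begin{document}

\title{Sharp Results for the Ground-State Spin of the Spin-2 Bose-Hubbard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how far the spin-dependent couplings $c_1$ and $c_2$ fix the ground-state spin of the spin-2 Bose-Hubbard model. For $c_1<0$, we enlarge the known region of lattice-independent saturated ferromagnetism from $c_2\geqslant5c_1$ to $c_2>10c_1$, which is optimal. On each fixed lattice, ferromagnetism reaches the mean-field boundary $c_2=20c_1$ at large particle number. Throughout the nematic region, an even number of bosons has a unique singlet ground state if the mean-field interaction is attractive. No such theorem exists for repulsive interactions: whenever the singlet channel has the lowest interaction energy and $c_1\neq0$, every total spin is the ground-state spin on some lattice. These results decide where the ground-state spin is independent of the lattice, except in the sector $c_2\geqslant3c_1>0$.
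\end{abstract}

\maketitle

{\it Introduction.}---Bosonic atoms that keep their hyperfine spin $f$ in an optical lattice combine itinerant motion with magnetic interactions~\cite{reviews}. For $f=2$, mean-field theory predicts ferromagnetic, nematic, and cyclic phases~\cite{KU,CYH}, and the Mott regime has been studied through effective spin models~\cite{Mott,Chen}. Statements valid on every finite lattice are scarcer. Eisenberg and Lieb treated spin-independent forces~\cite{EL}, and Katsura and Tasaki settled the case $f=1$~\cite{KT}. For $f=2$, with spin-dependent couplings $c_1$ and $c_2$, Yang and Katsura proved saturated ferromagnetism for $c_1<0$, $c_2\geqslant5c_1$, and solved the half-line $c_1=0$, $c_2\leqslant0$~\cite{YK}. More recently, Wei and Zhao proved ground-state uniqueness for an even number of attractive bosons with one or two components~\cite{WZ}.

Two questions remain for $f=2$. Mean-field ferromagnetism extends to $c_2=20c_1$, well beyond the proven region. Also, to our knowledge, no theorem for general lattices covers an open part of the nematic region $c_2<\min(0,20c_1)$.

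In this Letter, we address both questions. Theorems~1 and~2 identify $c_2=10c_1$ as the ferromagnetic boundary for all lattices and particle numbers, and $c_2=20c_1$ as the boundary at large filling. Theorem~3 gives a unique singlet in the whole nematic region when the interaction is attractive. Theorem~4 shows that this picture breaks down for repulsive interactions, however small $c_1\neq0$ is. The ground-state spin can then take any value, although all hopping amplitudes are nonnegative.

\smallskip

{\it Hamiltonian.}---We place $N$ spin-2 bosons on a finite lattice $\Lambda$. Let $\hat a_{i,\alpha}$ annihilate a boson at site $i$ with spin component $\alpha$, and let $\hat n_i$ and $\hat{\bm F}_i$ be the particle number and spin at $i$. Set $\hat S_{i,+}=\hat S_{i,-}^\dagger=\frac12\sum_\alpha(-1)^\alpha\hat a^\dagger_{i,\alpha}\hat a^\dagger_{i,-\alpha}$. In the notation of Ref.~\cite{YK},
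\begin{align}
\hat H={}&-\sum_{i\neq j,\alpha}t_{ij}\hat a^\dagger_{i,\alpha}\hat a_{j,\alpha}+\sum_iV_i\hat n_i+\frac{c_0}{2}\sum_i\hat n_i(\hat n_i-1)\nonumber\\
&+\frac{c_1}{2}\sum_i(\hat{\bm F}_i^2-6\hat n_i)+\frac{2c_2}{5}\sum_i\hat S_{i,+}\hat S_{i,-}.
\end{align}
The nonzero $t_{ij}=t_{ji}$ connect $\Lambda$, and $t_{ij}\geqslant0$ unless stated otherwise. The total spin is denoted by $F_{\rm tot}$.

Let $P_\ell$ project two spins onto total spin $\ell$. Two bosons on one site interact through $\sum_{\ell=0,2,4}g_\ell P_\ell$, where
\begin{equation}
g_0=c_0-6c_1+c_2,\quad g_2=c_0-3c_1,\quad g_4=c_0+4c_1.
\end{equation}
We call the interaction \emph{repulsive} if all three $g_\ell$ are positive.

Let $\hat H_0$ be $\hat H$ with $(c_0,c_1,c_2)$ replaced by $(g_4,0,0)$. In first quantization it acts only on the positions $\bm r=(r_1,\dots,r_N)\in\Lambda^N$. By the Perron-Frobenius theorem, its ground state $\psi_0(\bm r)$ on $\Lambda^N$ is unique and strictly positive, hence symmetric. We write $E_0$ for its energy.

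\smallskip

\textit{Theorem 1.---}Let $c_1\leqslant0$ and $c_2\geqslant10c_1$. The ground states are exactly the products $\psi_0\otimes\chi$, where the spin function $\chi$ is a ground state of $N$ bosons on a single site. In particular:

(a) If $c_1<0$, then $F_{\rm tot}=2N$ and the degeneracy is $4N+1$. The only exception is $N=2$ with $c_2=10c_1$, where one singlet is also a ground state.

(b) If $c_1=0$ and $c_2>0$, the ground states form one SO(5) multiplet of dimension $(N+1)(N+2)(2N+3)/6$.

\smallskip

The hypothesis says that $g_4$ is the smallest coupling, a condition familiar from the effective spin chain at unit filling~\cite{Chen}. It cannot be relaxed, since otherwise two bosons lower their energy below $E_0$ by forming spin $0$ or $2$. Many bosons behave differently.

\smallskip

\textit{Theorem 2.---}Fix $\Lambda$, $t_{ij}$, $V_i$, $c_0$, $c_2$, and $c_1<0$. If $c_2>20c_1$, then for all sufficiently large $N$ the ground states have $F_{\rm tot}=2N$ and degeneracy $4N+1$. If $c_2\leqslant20c_1$, no ground state has $F_{\rm tot}=2N$ for any $N\geqslant2$.

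\smallskip

For the nematic region we use the $d$-orbital basis $\hat d_{i,\mu}$, $\mu=1,\dots,5$, in which $\hat S_{i,+}=\frac12\sum_\mu(\hat d^\dagger_{i,\mu})^2$~\cite{YK}. Each real vector $x=(x_{i\mu})$ defines a nematic condensate
\[
|x\rangle=\Big(\sum_{i,\mu}x_{i\mu}\hat d^\dagger_{i,\mu}\Big)^N|{\rm vac}\rangle .
\]

\textit{Theorem 3.---}Let $c_2<\min(0,20c_1)$ and $c_0+c_2/5<0$, and let $N$ be even. The $t_{ij}$ may be real numbers of either sign. Then the ground state is unique and has $F_{\rm tot}=0$. It can be written as
\begin{equation}
|\Psi^{\rm GS}\rangle=\int_{|x|=1}|x\rangle\,d\mu(x)\label{mix}
\end{equation}
with a positive measure $\mu$, and $\langle x|\Psi^{\rm GS}\rangle>0$ for all $x\neq0$.

\smallskip

Here $c_0+c_2/5$ is the mean-field coupling of a nematic condensate. Some restriction on $c_0$ is necessary, as the next theorem shows.

\smallskip

\textit{Theorem 4.---}Fix couplings with $0<g_0<\min(g_2,g_4)$ and $c_1\neq0$. For every integer $F\geqslant0$ and all sufficiently large $N$, there is a connected lattice of $N$ sites, with $t_{ij}\geqslant0$ and a two-valued potential $V_i$, whose $N$-boson ground states form a single multiplet with $F_{\rm tot}=F$. There are also arbitrarily large lattices of this kind with $F_{\rm tot}\geqslant\gamma N$, where $\gamma>0$ depends only on the couplings.

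\smallskip

The central estimates of the scattering lengths of $^{23}$Na and $^{87}$Rb in Ref.~\cite{CYH} satisfy these inequalities.

Call $(c_1,c_2)$ \emph{universal} if, for each $N$, the total spins and multiplicities in the ground space do not depend on $\Lambda$, $t_{ij}\geqslant0$, $V_i$, or $c_0$.

\smallskip

\textit{Corollary.---}Outside the sector $c_2\geqslant3c_1>0$, the pair $(c_1,c_2)$ is universal if and only if either $c_1=0$, or $c_1<0$ and $c_2\geqslant10c_1$. Restricting $c_0$ to any one repulsive value does not change this classification.

\smallskip

Indeed, for $c_1=0$ and $c_2<0$ the ground space is a singlet for even $N$ and one spin-2 multiplet for odd $N$~\cite{YK}. Theorem~1 gives the other universal cases. At all remaining points outside the sector, $g_0<\min(g_2,g_4)$ and $c_1\neq0$, so Theorem~4 applies.

\smallskip

{\it Proofs.}---We use the known structure of a single site~\cite{KU,YK}. The states of $n$ bosons split into SO(5) multiplets $v=n,n-2,\dots\geqslant0$, of dimension $(v+1)(v+2)(2v+3)/6$. On multiplet $v$, $4\hat S_+\hat S_-=(n-v)(n+v+3)$. It contains spins $F\leqslant2v$, with $F=2v$ occurring once.

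Write $\hat H=\hat H_0+\hat W$, where
\begin{align}
\hat W&=\sum_i\hat W_i=\sum_{a<b}\delta_{r_a,r_b}w_{ab},\nonumber\\
w&=(c_2-10c_1)P_0-7c_1P_2,
\end{align}
and $a,b$ label particles. For $c_1\leqslant0$, the eigenvalues of $\hat W_i$ are, with $s=n+v$,
\begin{align}
&\frac{|c_1|}{2}\big[2v(2v+1)-F(F+1)\big]\nonumber\\
&\quad+(n-v)\Big[|c_1|(2s+1)+\frac{c_2}{10}(s+3)\Big].\label{W}
\end{align}

As in Ref.~\cite{EL}, the bosonic ground states of $\hat H_0$ are the products $\psi_0\otimes\chi$ with $\chi$ symmetric. For normalized $\chi$ and $N\geqslant2$, they satisfy
\begin{equation}
\langle\hat W\rangle=\rho\,\langle\chi|\sum_{a<b}w_{ab}|\chi\rangle,\label{trial}
\end{equation}
where $\rho>0$ is the probability that $r_1=r_2$ in $\psi_0$. The operator $\sum_{a<b}w_{ab}$ has the eigenvalues (\ref{W}) with $n=N$. In the sector $F_{\rm tot}=2N$ every pair has spin 4, so $\hat W=0$. The lowest level of that sector is therefore $E_0$, with degeneracy $4N+1$.

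\smallskip

\textit{Proof of Theorem 1.---}Here $w\geqslant0$, so $\hat H\geqslant\hat H_0\geqslant E_0$. The value $E_0$ is attained. The ground states are thus the products $\psi_0\otimes\chi$ for which (\ref{trial}) vanishes, and these $\chi$ are the single-site ground states.

Let $c_1<0$. If $v<n$, then $s\geqslant2$ and the second bracket in (\ref{W}) is at least $|c_1|(s-2)$. It vanishes only for $n=2$, $v=0$, and $c_2=10c_1$. Otherwise a zero eigenvalue requires $v=n$ and $F=2n$, which proves (a). In case (b), the expression (\ref{W}) vanishes exactly when $v=n$. $\square$

\smallskip

\textit{Proof of Theorem 2.---}If $c_2\leqslant20c_1$, choose $\chi$ with $v=N-2$ and $F=2v$. Then (\ref{W}) is at most $-10|c_1|$, and (\ref{trial}) gives an energy below $E_0$.

Now let $c_2>20c_1$. Below, $c$ and $C$ denote positive constants independent of $N$. Let $\hat Q_i$ project onto $F_i<2n_i$. The second bracket in (\ref{W}) grows linearly in $s$, so there are constants $n_*,\kappa,b>0$ with
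\[
\hat W_i\geqslant\kappa\hat Q_i-b\,\bm 1[2\leqslant\hat n_i\leqslant n_*].
\]
Suppose that a normalized eigenstate $\Psi$ has $F_{\rm tot}<2N$ and energy $E\leqslant E_0$. With $\mathcal E=\langle\hat H_0\rangle-E_0\geqslant0$, we get
\begin{equation}
\mathcal E+\kappa\sum_i\langle\hat Q_i\rangle\leqslant b\sum_i{\rm Prob}(2\leqslant n_i\leqslant n_*).\label{key}
\end{equation}
We show that this is impossible for large $N$.

(1) $g_4<0$. Put $m=N-\max_in_i$. Then $\sum_in_i^2\leqslant N(N-m)$, and for $i\neq j$,
\[
\Big\|\sum_\alpha\hat a^\dagger_{i,\alpha}\hat a_{j,\alpha}\Psi\Big\|^2\leqslant\langle(\hat n_i+1)\hat n_j\rangle\leqslant N(\langle m\rangle+1).
\]
Placing all bosons on one site gives $E_0\leqslant g_4N(N-1)/2+N\min_iV_i$. Hence
\[
\mathcal E\geqslant\tfrac12|g_4|N\langle m\rangle-C\sqrt{N(\langle m\rangle+1)}.
\]
Since $\mathcal E\leqslant b|\Lambda|$, we find $\langle m\rangle\to0$. The right side of (\ref{key}) therefore tends to zero. On the component of $\Psi$ with $m=0$, the occupied site has spin $F_{\rm tot}<2N$. Thus $\sum_i\langle\hat Q_i\rangle\geqslant1-\langle m\rangle$, a contradiction.

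(2) $g_4\geqslant0$. There is $\eta>0$ such that, for large $N$,
\begin{equation}
\langle\hat H_0\rangle-E_0\geqslant cN\label{void}
\end{equation}
in every normalized state supported on $\min_in_i\leqslant\eta N$.

For $g_4>0$, take $\eta=1/(2|\Lambda|)$. Then $\sum_in_i^2\geqslant N^2/|\Lambda|+\eta^2N^2$, whereas $E_0\leqslant g_4N^2/(2|\Lambda|)+CN$ and the one-body terms are $O(N)$.

For $g_4=0$, let $\varphi>0$ be the lowest one-particle orbital and take $\eta=\min_i\varphi(i)^2/2$. Let $\nu$ be the mean fraction of bosons outside $\varphi$, so that $\langle\hat H_0\rangle-E_0\geqslant cN\nu$. The two-particle spatial density matrix has weight at least $1-2\nu$ on $\varphi\otimes\varphi$. It is therefore within trace distance $C\sqrt\nu$ of that state, and
\[
\eta^2\leqslant\sum_i\big\langle(\hat n_i/N-\varphi(i)^2)^2\big\rangle\leqslant C\sqrt\nu+C/N.
\]
This bounds $\nu$ from below and proves (\ref{void}).

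Let $\Pi_l$ project onto $\min_in_i\leqslant l$, and set $p_l=\|\Pi_l\Psi\|^2$. The hopping term has norm at most $CN$ and changes $\min_in_i$ by at most one. For $l\leqslant\eta N$, the identity $\langle\Pi_l\Psi|(\hat H-E)\Psi\rangle=0$ and (\ref{void}) give
\[
(cN-b|\Lambda|)\,p_l\leqslant CN\sqrt{p_l(p_{l+1}-p_l)}.
\]
Hence $p_l\leqslant\frac{C}{C+1}p_{l+1}$ for large $N$. Iterating, the right side of (\ref{key}) is at most $Ce^{-cN}$.

It remains to bound the left side from below. Write $\Psi(\bm r)=\psi_0(\bm r)\phi(\bm r)$, where $\phi$ takes values in the $N$-spin space. Then
\[
\mathcal E=\sum_{\{\bm r,\bm r'\}}t_{\bm r\bm r'}\,\psi_0(\bm r)\psi_0(\bm r')\,\|\phi(\bm r)-\phi(\bm r')\|^2 .
\]
The sum runs over configurations that differ by one hop, of amplitude $t_{\bm r\bm r'}$. The eigenvalue equation for $\psi_0$ gives $\psi_0(\bm r')/\psi_0(\bm r)\leqslant CN^2$ for each such pair.

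Let $R=1-P_4$ act on the spins of particles 1 and 2. From any $\bm r$, move particle 2 along a shortest path to site $r_1$, reaching a configuration $\bm r^*$. Then $\|R\phi(\bm r)\|$ is at most $\|R\phi(\bm r^*)\|$ plus the norms of the increments of $\phi$ along the path. There are fewer than $|\Lambda|$ steps. Each step and each $\bm r^*$ arises from at most $|\Lambda|$ starting configurations. Multiplying by $\psi_0(\bm r)$, squaring, and summing gives
\[
\langle R\rangle\leqslant CN^{4|\Lambda|}\big(\mathcal E+\langle R\,\delta_{r_1,r_2}\rangle\big).
\]
Since $\langle R\,\delta_{r_1,r_2}\rangle\leqslant\sum_i\langle\hat Q_i\rangle$, Eq.~(\ref{key}) makes $\langle R\rangle$ exponentially small.

On the other hand, the spins $\bm f_1,\bm f_2$ of the two particles obey $10R\geqslant4-\bm f_1\cdot\bm f_2$. Bose symmetry and $F_{\rm tot}<2N$ then give
\[
10\binom N2\langle R\rangle\geqslant\frac{2N(2N+1)-F_{\rm tot}(F_{\rm tot}+1)}{2}\geqslant2N,
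\]
a contradiction. $\square$

\smallskip

\textit{Proof of Theorem 3.---}We represent the imaginary-time evolution by a diffusion of condensates. Stochastic representations of this kind go back to Ref.~\cite{CCD}. Positivity on real condensates was used in Ref.~\cite{WZ}, through a Hubbard-Stratonovich transformation, to obtain bosonic analogs of Lieb's theorem~\cite{Lieb}. Here we construct the diffusion directly from the interaction.

Identify states with homogeneous polynomials of degree $N$ by $\hat d^\dagger_{i,\mu}\mapsto x_{i\mu}$ and $\hat d_{i,\mu}\mapsto\partial_{i\mu}$. Then $\langle x|\Psi\rangle=N!\,\Psi(x)$. In this basis the spin matrices are ${\rm i}A^a$, $a=1,2,3$, with $A^a$ real and antisymmetric. The operator $L=-\hat H$ becomes
\[
L=\sum_{i,j}\tilde t_{ij}\,x_i\cdot\nabla_j+\frac12\sum_{i,\mu,\nu}D_{\mu\nu}(x_i)\,\partial_{i\mu}\partial_{i\nu},
\]
where $\tilde t_{ij}=t_{ij}-V_i\delta_{ij}$ and, for $y,p\in\mathbb R^5$,
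\begin{align}
p\cdot D(y)p={}&-|y|^2\Big[\Big(c_0+\frac{c_2}5\Big)|p_\parallel|^2+\frac{c_2}5|p_\perp|^2\Big]\nonumber\\
&+c_1\sum_a(y\cdot A^ap_\perp)^2 .
\end{align}
Here $p_\parallel$ and $p_\perp$ are parallel and perpendicular to $y$. The spin matrix along any axis has norm 2, so the last sum lies between $0$ and $4|y|^2|p_\perp|^2$. Our hypotheses therefore make $D(y)$ positive definite for $y\neq0$.

The matrix $\sqrt{D(y)}$ is homogeneous of degree one and smooth for $y\neq0$, hence globally Lipschitz. The It\^o equation
\[
dX_j=\sum_i\tilde t_{ij}X_i\,d\tau+\sqrt{D(X_j)}\,dB_j,\qquad X(0)=x,
\]
with independent five-dimensional Brownian motions $B_j$, thus has a solution with finite moments of all orders~\cite{KS}. Since $L$ preserves the degree, It\^o's formula closes on a finite-dimensional space and gives
\begin{equation}
(e^{\tau L}q)(x)=\mathbb E\,q(X(\tau))\label{FK}
\end{equation}
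for every polynomial $q$.

By (\ref{FK}), $e^{\tau L}$ preserves nonnegativity. So does the ground-space projector $\lim_{\tau\to\infty}e^{\tau(L+E)}$, where $E$ is the ground energy. For even $N$, the polynomials that are positive on the unit sphere form a nonempty open set among the real states. One of them is not annihilated by the projector, so a nonzero ground state $\Psi\geqslant0$ exists.

We claim that every such $\Psi$ is strictly positive for $x\neq0$. Let $Z$ be its zero set, and let $I$ be the space of real polynomials vanishing on $Z$. If $x\in Z$, then (\ref{FK}) with $q=\Psi$ shows that $X(\tau)\in Z$ almost surely. Applying (\ref{FK}) to $q\in I$ and differentiating at $\tau=0$ gives $LI\subset I$. Consequently, for $q\in I$,
\[
\sum_i\nabla_iq\cdot D(x_i)\nabla_iq=L(q^2)-2qLq\in I .
\]
At each point of $Z$ and for each $i$, either $x_i=0$ or $\nabla_iq=0$. Hence all on-site operators $x_{i\mu}\partial_{i\nu}$ preserve $I$.

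The interaction and the potential are real polynomials in these operators. They preserve $I$, and therefore so does the hopping term $\hat H_t$. Now
\[
[\hat n_i,[\hat n_j,\hat H_t]]=t_{ij}(x_i\cdot\nabla_j+x_j\cdot\nabla_i)\qquad(i\neq j).
\]
Commuting this with $x_{i\mu}\partial_{i\nu}$ and then with $\hat n_i$ isolates $x_{i\mu}\partial_{j\nu}$ whenever $t_{ij}\neq0$. By connectivity, further commutators give $x_{i\mu}\partial_{j\nu}$ for all $i,j$. These operators act irreducibly on homogeneous polynomials of degree $N$. Since $\Psi\in I$, we obtain $|x|^N\in I$, so $Z=\{0\}$ as claimed.

The ground space has a real basis, because $L$ is real. Given a real ground state $\Psi'$, put $\sigma=\min_{|x|=1}\Psi'/\Psi$. Then $\Psi'-\sigma\Psi$ is nonnegative and vanishes somewhere on the sphere. By the claim it is identically zero. The ground state is thus unique, and rotation invariance makes it a singlet.

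Finally, (\ref{FK}) implies $e^{-\tau\hat H}|x\rangle=\mathbb E\,|X(\tau)\rangle$, which has the form (\ref{mix}). Such states form a closed cone, since the total mass of $\mu$ is fixed by the overlap with the polynomial $|x|^N$. Multiplying by $e^{\tau E}$ and letting $\tau\to\infty$ proves (\ref{mix}). $\square$

\smallskip

\textit{Proof of Theorem 4.---}We build lattices that amplify the breaking of SO(5) by $c_1$. We use the mediator constructions of Hamiltonian simulation~\cite{PM} and the singlet decimation rule of Ref.~\cite{QHM}, which we rederive. The difficulty is that only two kinds of exchange are supplied by the bosons, each with a fixed sign.

Call a rotation-invariant Hamiltonian \emph{$F$-good} if its ground space is one multiplet of spin $F$. This property survives small invariant perturbations.

We need the following standard form of second-order perturbation theory in finite dimensions~\cite{BDL}. Let $h\geqslant0$, let $P$ project onto its kernel, and suppose $PBP=0$. As $\lambda\to\infty$, the levels of $K+\lambda B+\lambda^2h$ either tend to $+\infty$ or converge to those of
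\begin{equation}
PKP-PBh^{-1}BP.\label{SW}
\end{equation}
For invariant operators this holds in each total-spin sector. If (\ref{SW}) is $F$-good, so is the full Hamiltonian for large $\lambda$.

(1) \emph{Reduction to spins.} Color each site black ($V_i=0$) or white ($V_i=\delta$), with $0<\delta<g_0$, and take $N=|\Lambda|$. Without hopping, a configuration with $k$ empty sites lies at least $k(g_0-\delta)$ above those with one boson per site. For weak hopping, (\ref{SW}) is therefore a spin-2 model with the familiar exchange terms~\cite{Mott}
\begin{equation}
-4t_{ij}^2\sum_{\ell=0,2,4}\frac{g_\ell\,P_\ell}{g_\ell^2-(V_i-V_j)^2}.\label{exch}
\end{equation}
Call a bond \emph{like} if its ends have the same color, and \emph{unlike} otherwise. Define the two \emph{bare} bonds
\[
h_{\rm like}=-\sum_{\ell=0,2,4}u_\ell P_\ell,\qquad h_{\rm unlike}=-P_0,
\]
with $u_\ell=1/g_\ell$. For like sites, (\ref{exch}) is a multiple of the first. For unlike sites, it tends to a multiple of the second as $\delta\uparrow g_0$, after rescaling $t_{ij}$.

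It thus suffices to find an $F$-good sum of bare bonds with nonnegative weights. We then add very weak bare bonds to connect the lattice, choose $\delta$ close to $g_0$, and finally take the overall hopping scale small.

(2) \emph{Decimation.} The real $5\times5$ matrices decompose under rotations into ranks $k=0,\dots,4$. Choose a Hilbert-Schmidt orthonormal basis $T^k_q$ of each rank. It satisfies $(T^k_q)^{\sf T}=(-1)^kT^k_q$. Put $O_k=\sum_qT^k_q\otimes T^k_q$. Up to a constant, every invariant bond is $-\sum_{k=1}^4J_kO_k$, which we abbreviate as $J=(J_1,J_2,J_3,J_4)$.

For the two spins $\bm f,\bm f'$, let $Y=\bm f\cdot\bm f'$. Then $O_0=1/5$, $O_1=-Y/10$, and $O_2=(Y^2+Y/2-12)/21$. Completeness gives $\sum_kO_k=5P_0$, and $\sum_k(-1)^kO_k$ is the swap operator. These identities give the eigenvalues
\[
\begin{array}{c|ccccc}
\ell&0&1&2&3&4\\ \hline
O_2&1&1/2&-3/14&-4/7&2/7\\
O_4&9/5&-6/5&18/35&-9/70&1/70
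\end{array}
\]
The bare unlike bond is proportional to $(1,1,1,1)$. Using ${\rm tr}\,O_kO_{k'}=(2k+1)\delta_{kk'}$, the bare like bond has
\begin{equation}
J_4=\frac{u_0}{5}+\frac{2u_2}{7}+\frac{u_4}{70}>0,\qquad J_2-J_4=\frac{u_4-u_2}{2}.\label{bare}
\end{equation}

Now join two new sites $p,p'$ by a like bond $h$, the \emph{mediator}. Assume that its ground state is the singlet $\Omega=\sum_\mu e_\mu\otimes e_\mu/\sqrt5$, at energy zero, and that its spin-$k$ level has energy $\Delta_k>0$. Let $B$ consist of two \emph{legs}: a bond $J$ from an old site $i$ to $p$, and a bond $J'$ from an old site $j$ to $p'$.

The vectors $\sqrt5\,(T^k_q\otimes1)\Omega$ are orthonormal and have spin $k$. Moreover, $(1\otimes T^k_q)\Omega=(-1)^k(T^k_q\otimes1)\Omega$. Hence $PBP=0$, and the second term of (\ref{SW}) is
\[
-\sum_{k\geqslant1,\,q}\frac{(M^k_q)^\dagger M^k_q}{5\Delta_k},\qquad M^k_q=J_kT^k_{q,i}+(-1)^kJ'_kT^k_{q,j}.
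\]
The single-site terms are constants by rotation invariance. What remains is a bond between $i$ and $j$ with
\begin{equation}
J^{\rm eff}_k=\frac{2J_kJ'_k}{5\Delta_k}.\label{dec}
\end{equation}
Attaching both legs to $p$ instead multiplies (\ref{dec}) by $(-1)^k$. In either case, the new bond is like if the legs have the same type, and unlike otherwise.

Let $\mathcal B$ be the set of typed bonds obtained from the bare ones by finitely many decimations and positive combinations of bonds of equal type. Take an $F$-good model made of bonds in $\mathcal B$, and undo these operations one at a time using (\ref{SW}). The result is an $F$-good model of bare bonds. Each original bond costs an even number of extra sites, which depends only on how that bond was built.

\smallskip

\textit{Lemma.---}The closure $\overline{\mathcal B}$ contains both Heisenberg bonds $\pm\bm f\cdot\bm f'$ as like bonds.

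\smallskip

\textit{Proof of Lemma.---}By continuity, $\overline{\mathcal B}$ is closed under the same operations. We ignore overall positive factors.

The bare like bond is a valid mediator, with gaps $(u_0,\,u_0-u_2,\,u_0,\,u_0-u_4)$. Attach two bare unlike legs and add the two versions of (\ref{dec}). The odd ranks cancel, leaving the like bond
\[
G=(0,z,0,1),\qquad z=\frac{u_0-u_4}{u_0-u_2}>0.
\]
Since $c_1\neq0$, we have $z\neq1$.

By the table, $G$ is a valid mediator, with $\Delta_2=(17z+18)/14$ and $\Delta_4=(10z+25)/14$. With like legs $(0,\xi,0,1)$ and $J'$, where $J'_4>0$, it produces $(0,\theta\xi,0,1)$ with
\[
\theta=\frac{J_2'}{J_4'}\,\frac{10z+25}{17z+18}.
\]
If $z>1$, take $J'=G$. Then $\theta>1$, because
\[
z(10z+25)-(17z+18)=2(5z+9)(z-1).
\]
If $z<1$, then $u_4>u_2$, and we take for $J'$ the bare like bond. Both factors in $\theta$ then exceed one, by (\ref{bare}). In either case, iterating from $\xi=z$ shows that the like bond $(0,1,0,0)$ belongs to $\overline{\mathcal B}$.

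This bond is a mediator with
\[
(\Delta_1,\Delta_2,\Delta_3,\Delta_4)=\Big(\frac12,\frac{17}{14},\frac{11}{7},\frac57\Big).
\]
Start from the bare unlike bond and decimate $m$ times through this mediator, each time with a bare unlike bond as the second leg. The result is $J_k=(2\Delta_k)^{-m}$, and it is a like bond for odd $m$. Since $\Delta_1$ is the smallest gap, it converges to $(1,0,0,0)$. Using the other version of (\ref{dec}) in the last step gives $(-1,0,0,0)$. This proves the Lemma.

\smallskip

(3) \emph{Choice of the spin.} By the Lemma and stability, it suffices to find an $F$-good Heisenberg model, with couplings of arbitrary sign, on sites of one color. For $F=0$, take $(\hat{\bm F}_1+\hat{\bm F}_2)^2$. For $F=2m>0$, take $-\hat{\bm F}_A^2$, where $\hat{\bm F}_A$ is the total spin of a set $A$ of $m$ sites. For $F=2m-1$, add two sites $1,2\notin A$ and take
\[
-\lambda\hat{\bm F}_A^2+(\hat{\bm F}_A+\hat{\bm F}_1+\hat{\bm F}_2)^2+m(\hat{\bm F}_1+\hat{\bm F}_2)^2
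\]
with $\lambda$ large. Then $F_A=2m$. If the added pair has spin $\ell$, the last two terms have minimum
\[
|2m-\ell|\,(|2m-\ell|+1)+m\ell(\ell+1).
\]
This equals $4m^2$ for $\ell=1$ and is larger for $\ell=0,2,3,4$. The model is therefore $(2m-1)$-good.

A decoupled triple with Hamiltonian equal to its squared total spin has a unique singlet ground state. Adding one changes the parity of the number of sites. Adding decoupled bare singlet pairs then reaches every sufficiently large $N$.

Finally, fix a like bond in $\mathcal B$ so close to $-\bm f\cdot\bm f'$ that $\ell=4$ is its only lowest level. A chain of $m$ spins with this bond is $2m$-good. Its realization by bare bonds has at most $Cm$ sites, with $C$ independent of $m$. This gives $F_{\rm tot}\geqslant\gamma N$. $\square$

\smallskip

{\it Discussion.}---The singlet theorem of Ref.~\cite{YK} at $c_1=0$ extends to the whole nematic region for attractive interactions, but to no neighboring point for repulsive ones. In the construction above, SO(5) symmetry corresponds to $z=1$, and any departure from this value can be amplified until ferromagnetic exchange appears. The resulting lattices have strongly inhomogeneous hopping, so Theorem~4 does not contradict the phases expected on regular lattices. It shows that a proof of those phases must use some property of the lattice.

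The proof of Theorem~1 applies to any integer spin $f$. Saturated ferromagnetism holds on every connected lattice with $t_{ij}\geqslant0$ whenever $g_{2f}$ is strictly the smallest coupling.

Three cases remain open. We have not decided universality in the sector $c_2\geqslant3c_1>0$ of the cyclic region, where two bosons no longer have a unique singlet ground state. In the nematic region with $c_1\neq0$, the interval $-c_2/5\leqslant c_0\leqslant6c_1-c_2$ lies between Theorems~3 and~4. Finally, the threshold in Theorem~2 depends on the lattice, and we do not know whether a fixed large density suffices in the thermodynamic limit.

\end{document}
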